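\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypotheses}[equation]{Hypotheses}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pr}{pr}

\title{Strong conceptual completeness for continuous logic}
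\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Makkai's strong conceptual completeness theorem (\textit{Adv. Math.}, 1987) holds in continuous first-order logic. For an arbitrary theory, every functor from models to metric spaces that commutes coherently with ultraproducts is an imaginary sort, and every morphism of such functors is definable. It follows that a continuous theory is determined up to bi-interpretation by its models and their ultraproducts. We also answer the linear form of the question, for the representations of a unital $C^*$-algebra. Compatibility with ultraproducts does not characterise the functors given by Hilbert $C^*$-modules, but compatibility with finitely additive averages does.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{Makkai} Makkai proved that the syntax of a first-order theory can be read off from its models. The category of models carries the operation of ultraproduct, and a set-valued functor that commutes coherently with this operation is always an imaginary sort of the theory. This is the \emph{strong conceptual completeness} theorem. Lurie \cite{Lurie} gave a simpler formulation of the coherence conditions, and a new proof.

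Ultraproducts are just as prominent in functional analysis, where the appropriate logic is the continuous first-order logic of \cite{BBHU,BU}. One therefore wants to know whether Makkai's theorem holds there: is every construction on metric structures that commutes with ultraproducts definable? We show that it is. The theory need not be complete, and its language may have any cardinality.

Several neighbouring results are known. Albert and Hart \cite{AH} proved the weak form of conceptual completeness: an expansion of a continuous theory that leaves the category of models unchanged adds only imaginary sorts. In that theorem the new sorts come equipped with a language, whereas in the strong form one is given only a functor. For subfunctors of a given sort, the strong form is the familiar ultraproduct criterion for definable sets; see \cite[Chapter 3]{FHL}. Hamad \cite{Hamad} has applied Lurie's formalism to metric structures, identifying bundles over a compact Hausdorff space with left ultrafunctors on that space. Under countability hypotheses, theories have been reconstructed from other invariants, namely automorphism groups \cite{BK}, topological groupoids \cite{BY}, and, in classical infinitary logic, Borel categories of models \cite{Chen}. To our knowledge the analogue of Makkai's theorem has not been proved before. Lurie's further classification of \emph{left} ultrafunctors is not extended here.

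In classical logic an element of $F(M)$ is determined by finitely many elements of the model $M$. For a metric-valued functor $F$ this holds only approximately, and the errors have to be controlled uniformly. We get the uniformity by attaching a type space to $F$ itself. The coherence conditions make this space an algebra over the ultrafilter monad, so it is compact Hausdorff by a theorem of Manes \cite{Manes}. Its continuous functions supply the missing language. Approximate local definitions can then be glued into a global one with the canonical-parameter techniques of \cite{BU,AH}.

The same question has a linear version. Takesaki \cite{Takesaki} and Bichteler \cite{Bichteler} recovered a $C^*$-algebra $A$ from its representations on Hilbert spaces by means of a continuity condition. Rieffel \cite{Rieffel} showed that normal $*$-functors on these representations correspond to modules over the bidual $A^{**}$. Which functors come from Hilbert modules over $A$ itself? Blecher \cite{Blecher} answered the analogous question for the larger category of operator modules. For Hilbert space representations we find that ultraproducts do not suffice to recognise these functors, and that the larger class of finitely additive averages does.

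Section \ref{sec:basic} contains the definitions and the statement of the main result, Theorem \ref{thm:main}. The type spaces are constructed in Section \ref{sec:types}. Section \ref{sec:coding} proves the theorem and deduces the reconstruction of a theory from its models (Corollary \ref{cor:interpretation}). The linear question is settled in Section \ref{sec:Hilbert}, by Theorem \ref{thm:Hilbert}.

\section{Evaluating imaginaries in ultraproducts}\label{sec:basic}

\begin{hypotheses}\label{hyp}
Until the end of Section \ref{sec:coding}, $T$ is a consistent theory in a possibly many-sorted continuous language $L$. Each sort of each model is a nonempty complete metric space of diameter at most $1$. We write $\Mod(T)$ for the category of models and elementary embeddings, which we call simply \emph{embeddings}. We write $\Met$ for the category of nonempty complete metric spaces of diameter at most $1$, with $1$-Lipschitz maps.
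\end{hypotheses}

The ultraproduct of a family of models or metric spaces is denoted by $\int M_i\,d\mu$, its elements by $[a_i]_\mu$, and the ultrapower of $M$ by $M^\mu$. Let $\mu$ be an ultrafilter on $I$ and let $(\nu_i)_{i\in I}$ be ultrafilters on $J$. The sets $E\subseteq J$ with $\{i \mid E\in\nu_i\}\in\mu$ form an ultrafilter $\nu=\int\nu_i\,d\mu$, and there is a canonical embedding
\[
\Delta:\int M_j\,d\nu\to\int\Big(\int M_j\,d\nu_i\Big)d\mu,\qquad [a_j]_\nu\mapsto\big[[a_j]_{\nu_i}\big]_\mu .
\]
For the principal ultrafilter $\delta_k$ there is a canonical isomorphism $\pr:\int M_j\,d\delta_k\to M_k$. The diagonal embedding $M\to M^\mu$ is denoted by $\Delta_M$.

Besides \L o\'s's theorem, we need the following standard facts; see \cite{BBHU}.
\begin{enumerate}[\rm(M1)]
\item If tuples $a$ in $M$ and $a'$ in $M'$, of any length, have the same type, then there are embeddings $f:M\to N$ and $f':M'\to N$ with $fa=f'a'$. In particular, embeddings can be amalgamated over a model.
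\item For each embedding $f:M\to N$ there are an ultrafilter $\mu$ and an embedding $g:N\to M^\mu$ with $gf=\Delta_M$.
\item Call a model \emph{small} if its density character is at most $|L|+\aleph_0$. Each subset of a model having at most this density character lies in a small elementary submodel.
\item The type spaces $S_x(T)$ and $S_x(M)$ are compact Hausdorff. Formulas, with parameters in the second case, are uniformly dense among the continuous real functions on these spaces. Ultralimits of types are realised in ultraproducts.
\end{enumerate}

The next definition is the metric version of Lurie's \cite[\S1.4]{Lurie}.

\begin{definition}\label{def:ultrafunctor}
An \emph{ultrafunctor} is a functor $F:\Mod(T)\to\Met$ together with surjective isometries
\[
\sigma_\mu:F\Big(\int M_i\,d\mu\Big)\to\int F(M_i)\,d\mu,
\]
natural with respect to families of embeddings, and satisfying
\begin{equation}\label{eq:axioms}
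\pr\circ\,\sigma_{\delta_k}=F(\pr),\qquad
\Big(\int\sigma_{\nu_i}\,d\mu\Big)\circ\sigma_\mu\circ F(\Delta)=\Delta\circ\sigma_\nu .
\end{equation}
We use $\sigma_\mu$ to regard $[y_i]_\mu$, for $y_i\in F(M_i)$, as an element of $F(\int M_i\,d\mu)$. For an embedding $f$ we abbreviate $F(f)(y)$ to $fy$.

A \emph{morphism} of ultrafunctors $\alpha:F\to G$ is a natural family of maps of sets $F(M)\to G(M)$ such that $\alpha[y_i]_\mu=[\alpha y_i]_\mu$.
\end{definition}

\begin{remark}\label{rem:reindex}
Given $p:I\to J$, put $\nu_i=\delta_{p(i)}$ in \eqref{eq:axioms}. This shows that the canonical embedding $\int M_j\,d(p_*\mu)\to\int M_{p(i)}\,d\mu$ sends $[y_j]_{p_*\mu}$ to $[y_{p(i)}]_\mu$. When $J$ is a point we obtain $\Delta_My=[y]_\mu$.
\end{remark}

\begin{examples}
Each sort of $T$ is an ultrafunctor. So is the constant functor at a compact space in $\Met$, with $[t_i]_\mu=\lim_\mu t_i$. Finite products of ultrafunctors are ultrafunctors for the maximum metric, and so are countable products for the metric $\sup_n2^{-n}d_n$. In particular each countable tuple of variables $x$ gives an ultrafunctor $V^x:M\mapsto M^x$.
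\end{examples}

\begin{definition}\label{def:imaginary}
A \emph{parameter space} is an ultrafunctor $P=K\times V^z$, where $K$ is a countable product of nonempty finite sets and $z$ is a countable tuple of variables. A family of functions $P(M)\to\R$ is \emph{definable} if it has the form $(t,c)\mapsto\theta(t,\tp(c))$ with $\theta$ continuous on $K\times S_z(T)$. The same definition applies to finite products of parameter spaces.

Let $\rho\le1$ be a definable pseudometric on $P$, and let $Q(M)$ be the Hausdorff completion of $(P(M),\rho)$. An \emph{imaginary} is a family of nonempty closed subsets $D(M)\subseteq Q(M)$ such that $p\mapsto\rho(p,D(M))$ is definable on $P$. It carries the metric $\rho$.

A family of functions on $D$ is \emph{definable} if it extends to functions on the spaces $Q(M)$ that have a common modulus of uniform continuity and are definable when pulled back to $P$. The product of two imaginaries is again an imaginary. A family of maps $\alpha:D(M)\to D'(M)$ is \emph{definable} if $(y,y')\mapsto d(\alpha y,y')$ is definable on $D\times D'$.
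\end{definition}

These imaginaries are built by the operations used to form $T^{\mathrm{eq}}$ in \cite{AH}: finite disjoint unions, countable products, quotients and definable subsets.

\begin{lemma}\label{lem:easy}
Imaginaries are ultrafunctors, and definable maps between them are morphisms.
\end{lemma}

\begin{proof}
Definable functions are preserved by embeddings and obey \L o\'s's theorem. So $Q$ is a functor, and the canonical map $Q(\int M_i\,d\mu)\to\int Q(M_i)\,d\mu$ is isometric. Its range is dense because $P$ is an ultrafunctor, so it is onto. The identities \eqref{eq:axioms} pass from $P$ to $Q$ by density. The distance to $D$ is also preserved by embeddings and obeys \L o\'s's theorem. Hence $D$ is a subfunctor of $Q$, and $D(\int M_i\,d\mu)$ corresponds to $\int D(M_i)\,d\mu$. Finally, the graph of a definable map is the zero set of a definable function, so it is stable under embeddings and ultraproducts.
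\end{proof}

\begin{theorem}\label{thm:main}
\begin{enumerate}[\rm(a)]
\item Every ultrafunctor $\Mod(T)\to\Met$ is isometrically isomorphic, as an ultrafunctor, to an imaginary of $T$.
\item Every morphism of ultrafunctors between two imaginaries is definable.
\end{enumerate}
\end{theorem}

In other words, the category of imaginaries and definable maps is equivalent to the category of ultrafunctors. The proof is completed in Section \ref{subsec:end}.

\section{Preliminaries on types}\label{sec:types}

In this section $G$ is an arbitrary ultrafunctor.

\subsection{The type space of an ultrafunctor}

\begin{lemma}\label{lem:small}
\begin{enumerate}[\rm(a)]
\item For every embedding $f$ the map $G(f)$ is isometric.
\item Each $y\in G(M)$ lies in the image of $G(M_0)$ for some small elementary submodel $M_0$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $g$ as in (M2). The composite $G(g)G(f)=G(\Delta_M)$ is isometric by Remark \ref{rem:reindex}, and both factors are $1$-Lipschitz.

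For (b), let $(M_i)_{i\in I}$ be the directed family of small elementary submodels of $M$, with inclusions $\iota_i$. Let $\mu$ be an ultrafilter on $I$ containing every set $\{i\mid M_i\supseteq M_k\}$. Define an embedding $e:M\to\int M_i\,d\mu$ by $e(a)=[a_i]_\mu$, where $a_i=a$ whenever $a\in M_i$. Then $(\int\iota_i\,d\mu)\circ e=\Delta_M$.

Writing $ey=[y_i]_\mu$, we get $[\iota_iy_i]_\mu=[y]_\mu$. So $y$ is the limit of a sequence $\iota_{i_n}y_{i_n}$. By (M3) some small $M_0$ contains all of the $M_{i_n}$. The image of $G(M_0)$ in $G(M)$ is complete by (a), and therefore contains $y$.
\end{proof}

\begin{definition}
Elements $y\in G(M)$ and $y'\in G(M')$ \emph{have the same type} if $fy=f'y'$ for some embeddings $f:M\to N$ and $f':M'\to N$. This is an equivalence relation by (M1). By Lemma \ref{lem:small}(b) its classes $\tp(y)$ form a set, which we denote by $S(G)$.
\end{definition}

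\begin{lemma}\label{lem:compact}
There is a compact Hausdorff topology on $S(G)$ in which
\begin{equation}\label{eq:limit}
\tp\big([y_i]_\mu\big)=\lim_\mu\tp(y_i)
\end{equation}
for all families $y_i\in G(M_i)$ and all ultrafilters $\mu$.
\end{lemma}

\begin{proof}
Put $S=S(G)$, and let $\beta S$ be the set of ultrafilters on $S$. Choose a representative $w_s$ of each $s\in S$, and define $\ell:\beta S\to S$ by $\ell(\nu)=\tp([w_s]_\nu)$.

If $f_iy_i=f'_iy'_i$ for all $i$, then $(\int f_i\,d\mu)[y_i]_\mu=(\int f'_i\,d\mu)[y'_i]_\mu$. So the type of $[y_i]_\mu$ depends only on $\mu$ and on the function $p:i\mapsto\tp(y_i)$. Replacing $y_i$ by $w_{p(i)}$ and using Remark \ref{rem:reindex} gives
\begin{equation}\label{eq:push}
\tp\big([y_i]_\mu\big)=\ell(p_*\mu).
\end{equation}
The first identity in \eqref{eq:axioms} gives $\ell(\delta_s)=s$. For an ultrafilter $\mu$ on $\beta S$, the second identity and \eqref{eq:push} give
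\[
\ell\Big(\int\nu\,d\mu(\nu)\Big)=\tp\Big(\big[[w_s]_\nu\big]_\mu\Big)=\ell(\ell_*\mu).
\]
Manes's theorem \cite{Manes} states that a map $\ell:\beta S\to S$ with these two properties is the limit map of a unique compact Hausdorff topology on $S$. In that topology \eqref{eq:push} becomes \eqref{eq:limit}.
\end{proof}

\subsection{Predicates}

\begin{definition}
A \emph{predicate} on $G$ is a family of functions $\phi:G(M)\to\R$ such that $\phi(fy)=\phi(y)$ and $\phi([y_i]_\mu)=\lim_\mu\phi(y_i)$, for all embeddings $f$ and all ultraproducts.
\end{definition}

By Lemma \ref{lem:compact}, predicates on $G$ are the same thing as continuous real functions on $S(G)$. They are therefore bounded, they separate types, and they are closed under continuous combinations and uniform limits. They also pull back along morphisms. The metric is a predicate on $G\times G$, by Lemma \ref{lem:small}(a).

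\begin{lemma}\label{lem:predicates}
\begin{enumerate}[\rm(a)]
\item The predicates on a finite product of parameter spaces are the definable functions.
\item If $\phi$ is a predicate on a product $G\times H$ of ultrafunctors, then $\inf_{v\in H(M)}\phi(y,v)$ and $\sup_{v\in H(M)}\phi(y,v)$ are predicates on $G$.
\item Let $\phi,\psi\ge0$ be predicates on $G$, and suppose that $\phi$ vanishes wherever $\psi$ does. Then $\phi\le\omega(\psi)$ for some continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the map $S(K\times V^z)\to K\times S_z(T)$ is bijective by (M1) and preserves ultralimits by (M4). It is thus a homeomorphism.

For (b), let $\chi(y)$ be the infimum. Every element of $H(\int M_i\,d\mu)$ has the form $[v_i]_\mu$, so $\chi([y_i]_\mu)=\lim_\mu\chi(y_i)$. Clearly $\chi(fy)\le\chi(y)$ for each embedding $f$. With $g$ as in (M2) we get
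\[
\chi(y)=\chi([y]_\mu)=\chi(gfy)\le\chi(fy),
\]
and so $\chi(fy)=\chi(y)$. For the supremum, replace $\phi$ by $-\phi$.

For (c), $\psi$ is bounded away from zero on the compact set $\{\phi\ge1/k\}\subseteq S(G)$. Hence $\phi\le1/k+C_k\psi$ for some $C_k\geq 0$. Take $\omega(t)=\inf_k(1/k+C_kt)$.
\end{proof}

\section{Coding the elements of an ultrafunctor}\label{sec:coding}

Fix an ultrafunctor $F$. We shall describe $y\in F(M)$ through the functions $\phi(\,\cdot\,,y)$, where $\phi$ is a predicate on $V^x\times F$ and $x$ is finite. First we show that these functions are definable over $M$, and then that they determine $y$.

\subsection{Approximating by formulas}

\begin{lemma}\label{lem:approx}
Let $\phi$ be a predicate on $V^x\times F$ with $x$ finite, and let $\epsilon>0$. There are finitely many formulas $\psi_1(x,z),\dots,\psi_m(x,z)$ with the following property. For every model $M$ and every $y\in F(M)$ there are $j\le m$ and $c\in M^z$ such that
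\[
\sup_{a\in M^x}|\phi(a,y)-\psi_j(a,c)|<\epsilon .
\]
\end{lemma}

\begin{proof}
First fix $M$ and $y$. Given $q\in S_x(M)$, choose an embedding $f:M\to N$ and a tuple $b\in N^x$ realising $q$ over $f$, and set $\theta(q)=\phi(b,fy)$. If $(f',b')$ is another choice, then (M1) provides embeddings $g,g'$ with $gf=g'f'$ and $gb=g'b'$. So $\theta(q)$ is well defined.

Suppose that $q=\lim_\mu q_i$, with $q_i$ realised by $b_i$ over $f_i$. Then $q$ is realised by $[b_i]_\mu$ over $f=(\int f_i\,d\mu)\circ\Delta_M$, and $fy=[f_iy]_\mu$. Hence $\theta(q)=\lim_\mu\theta(q_i)$, which shows that $\theta$ is continuous. By (M4) there is a formula $\psi(x,z)$ such that
\[
\chi_\psi(y)\coloneqq\inf_{c\in M^z}\sup_{a\in M^x}|\phi(a,y)-\psi(a,c)|<\epsilon .
\]

Now let $M$ and $y$ vary. Each $\chi_\psi$ is a predicate on $F$, by Lemma \ref{lem:predicates}(b). We have just seen that the open sets $\{\chi_\psi<\epsilon\}$ cover $S(F)$. Take a finite subcover, and add dummy variables so that the tuples $z$ agree.
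\end{proof}

\subsection{Separating elements}

\begin{lemma}\label{lem:separate}
There is a sequence of $[0,1]$-valued predicates $\phi_n$ on $V^{x_n}\times F$, with each $x_n$ finite, such that the predicate
\[
r(y,y')\coloneqq\sup_n2^{-n}\sup_{a\in M^{x_n}}|\phi_n(a,y)-\phi_n(a,y')|
\]
on $F\times F$ vanishes only when $y=y'$.
\end{lemma}

\begin{proof}
For a $[0,1]$-valued predicate $\phi$ on $V^x\times F$, with $x$ finite, put
\[
d_\phi(y,y')=\sup_a|\phi(a,y)-\phi(a,y')|.
\]
This is a predicate on $F\times F$. Suppose that $y,y'\in F(M)$ satisfy $d_\phi(y,y')=0$ for all such $\phi$. We claim that $y=y'$.

Let $s$ be a finite subset of $M$, regarded as a tuple. Predicates separate types, so $(s,y)$ and $(s,y')$ have the same type. That is, there are embeddings $f_s,g_s:M\to N_s$ that agree on $s$ and satisfy $f_sy=g_sy'$. Let $\mu$ be an ultrafilter on the set of finite subsets of $M$ containing $\{s\mid a\in s\}$ for each $a\in M$. Then $(\int f_s\,d\mu)\circ\Delta_M$ and $(\int g_s\,d\mu)\circ\Delta_M$ are one and the same embedding $f$, and
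\[
fy=[f_sy]_\mu=[g_sy']_\mu=fy'.
\]
The claim follows from Lemma \ref{lem:small}(a).

For each $k$, the compact subset $\{d\ge1/k\}$ of $S(F\times F)$ is therefore covered by finitely many open sets $\{d_\phi>0\}$. Let $(\phi_n)$ list the predicates used as $k$ varies, padded with zeros if necessary.
\end{proof}

\subsection{Gluing the approximations}

The next proof uses the forced limits of Ben Yaacov and Usvyatsov \cite{BU}.

\begin{lemma}\label{lem:code}
There are a parameter space $P$ and a predicate $h:P\times F\to[0,1]$ with the following property. For every $M$ and every $y_0\in F(M)$ there is $p\in P(M)$ such that
\[
h(p,y)=d(y_0,y)\qquad\text{for all }y\in F(M).
\]
\end{lemma}

\begin{proof}
Take $\phi_n$ and $r$ from Lemma \ref{lem:separate}. For $n,k\ge0$ apply Lemma \ref{lem:approx} to $\phi_n$, with $\epsilon=2^{-k}$. This gives formulas $\psi_{n,k,j}(x_n,z_{n,k})$, indexed by $j$ in a finite set $J_{n,k}$. We may truncate them so that they take values in $[0,1]$.

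Let $K=\prod_{n,k}J_{n,k}$, let $z$ be the concatenation of the tuples $z_{n,k}$, and put $P=K\times V^z$. For $p=(t,c)\in P(M)$ and $a\in M^{x_n}$ define
\[
\theta_{n,k}(a,p)=\psi_{n,k,t_{n,k}}(a,c_{n,k}),\qquad
\Psi_n=\theta_{n,0}+\sum_{k\ge0}\tau_k(\theta_{n,k+1}-\theta_{n,k}),
\]
where $\tau_k$ is the nearest-point retraction of $\R$ onto $[-2^{1-k},2^{1-k}]$. The series converges uniformly, so $\Psi_n$ is a predicate, and $|\Psi_n|\le5$. Hence
\[
r'(p,y)\coloneqq\sup_n2^{-n}\sup_a|\Psi_n(a,p)-\phi_n(a,y)|
\]
is a predicate on $P\times F$. Lemma \ref{lem:predicates}(c) gives a function $\omega$ with $d\le\omega(r)$. Define
\[
h(p,y)=\inf_{y'\in F(M)}\min\big\{1,\ \omega(r'(p,y'))+d(y',y)\big\}.
\]
This is a predicate by Lemma \ref{lem:predicates}(b).

Given $y_0$, choose each pair $(t_{n,k},c_{n,k})$ so that $\theta_{n,k}(\,\cdot\,,p)$ is uniformly within $2^{-k}$ of $\phi_n(\,\cdot\,,y_0)$. For this $p$ none of the retractions $\tau_k$ has any effect. The series telescopes, giving $\Psi_n(\,\cdot\,,p)=\phi_n(\,\cdot\,,y_0)$, and so $r'(p,y')=r(y_0,y')$. Taking $y'=y_0$ shows that $h(p,y)\le d(y_0,y)$. The reverse inequality holds because
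\[
\omega(r(y_0,y'))+d(y',y)\ge d(y_0,y')+d(y',y)\ge d(y_0,y).\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{subsec:end}

For part (a), take $P$ and $h$ from Lemma \ref{lem:code}, and put
\[
\rho(p,p')=\sup_y|h(p,y)-h(p',y)|,\qquad
\lambda(p,y)=\sup_{y'}|h(p,y')-d(y,y')|.
\]
Both are predicates. By Lemma \ref{lem:predicates}(a), $\rho$ is a definable pseudometric on $P$. The completion $Q(M)$ identifies with the closure of $\{h(p,\,\cdot\,)\mid p\in P(M)\}$ in $\ell^\infty(F(M))$. By Lemma \ref{lem:code}, the isometry $e:y\mapsto d(y,\,\cdot\,)$ maps $F(M)$ into $Q(M)$. Its image $D(M)$ is nonempty, and is closed because $F(M)$ is complete.

We have $\rho(p,e(y))=\lambda(p,y)$, and so
\[
\rho(p,D(M))=\inf_{y\in F(M)}\lambda(p,y).
\]
The right-hand side is a predicate on $P$, and is thus definable. So $D$ is an imaginary.

Each $e(y)$ is the class of some $p\in P(M)$, and $p$ represents $e(y)$ exactly when $\lambda(p,y)=0$. This condition is preserved by embeddings and by ultraproducts. Therefore $e:F\to D$ is an isometric isomorphism of ultrafunctors.

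For part (b), we first show that every predicate $\phi$ on an imaginary $D\subseteq Q$ is definable. Lemma \ref{lem:predicates}(c) gives a function $\omega$ with $|\phi(y)-\phi(y')|\le\omega(\rho(y,y'))$. Set
\[
\widetilde\phi(q)=\inf_{y\in D(M)}\big(\phi(y)+\omega(\rho(q,y))\big),\qquad q\in Q(M).
\]
This function extends $\phi$, and it has modulus of continuity $\omega$ because $\omega$ is subadditive. Its pull-back to $P$ is a predicate, and so is definable, by Lemma \ref{lem:predicates}.

If $\alpha:D\to D'$ is a morphism, then $d(\alpha y,y')$ is a predicate on the imaginary $D\times D'$. It is therefore definable, which means that $\alpha$ is definable.\hfill\qed

\subsection{Ultrafunctors and interpretations}

Let $T'$ be another theory as in Hypotheses \ref{hyp}. Ultrafunctors $\Mod(T)\to\Mod(T')$ are defined as in Definition \ref{def:ultrafunctor}, with each $\sigma_\mu$ an isomorphism of structures. An \emph{interpretation} of $T'$ in $T$ assigns imaginaries of $T$ to the sorts of $T'$, and definable functions and maps to its symbols, so that each model of $T$ yields a model of $T'$. By Lemmas \ref{lem:easy} and \ref{lem:predicates}(b), an interpretation gives an ultrafunctor. Two theories are \emph{bi-interpretable} if there are interpretations in both directions whose composites are definably isomorphic to the identities.

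\begin{corollary}\label{cor:interpretation}
Every ultrafunctor $\Mod(T)\to\Mod(T')$ is isomorphic to one given by an interpretation. The theories $T$ and $T'$ are bi-interpretable if and only if there are ultrafunctors between $\Mod(T)$ and $\Mod(T')$ that are mutually inverse up to isomorphism of ultrafunctors.
\end{corollary}

\begin{proof}
Composing the given ultrafunctor with a sort of $T'$ gives an ultrafunctor to $\Met$. We identify it with an imaginary by Theorem \ref{thm:main}(a). The relation and function symbols of $T'$ then become predicates and morphisms on finite products of these imaginaries, and are definable by Section \ref{subsec:end}. This proves the first assertion. The second follows, because isomorphisms of ultrafunctors are the same as definable isomorphisms, by Theorem \ref{thm:main}(b) and Lemma \ref{lem:easy}.
\end{proof}

\section{Recognising Hilbert modules}\label{sec:Hilbert}

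Let $A$ be a unital $C^*$-algebra. Let $\Rep(A)$ be the category of unital representations of $A$ on Hilbert spaces, with bounded intertwiners, and let $U:\Rep(A)\to\Hilb$ be the forgetful functor. Inner products are linear in the second variable.

A \emph{mean} on a set $I$ is a state $m$ on $\ell^\infty(I)$. Ultrafilters are the multiplicative means. For representations $H_i$, let $\int H_i\,dm$ be the Hausdorff completion of the space of bounded families $(\xi_i)$ in the inner product $m(i\mapsto\langle\xi_i,\eta_i\rangle)$. This is the Hilbert space version of Bagheri's ultramean \cite{Bagheri}. We write $[\xi_i]$ for the class of a family.

The isometries $\pr$, $\Delta$ and $\Delta_H$ are defined as in Section \ref{sec:basic}. Here the average $\int n_i\,dm$ of a family of means is the mean $f\mapsto m(i\mapsto n_i(f))$.

\begin{definition}
A \emph{mean-continuous functor} is a linear $*$-functor $F:\Rep(A)\to\Hilb$ together with linear isometries
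\[
\sigma_m:F\Big(\int H_i\,dm\Big)\to\int F(H_i)\,dm,
\]
given for all means $m$, natural with respect to bounded families of intertwiners, and satisfying \eqref{eq:axioms}. An \emph{ultracontinuous functor} is defined in the same way using only ultrafilters. Isomorphisms of such functors are required to commute with the maps $\sigma$.
\end{definition}

Each right Hilbert $A$-module $X$ gives a mean-continuous functor $F_X(H)=X\otimes_AH$, with $\sigma_m(x\otimes[\xi_i])=[x\otimes\xi_i]$. The maps $\sigma_m$ need not be surjective in this example, which is why we do not ask them to be.

\begin{theorem}\label{thm:Hilbert}
\begin{enumerate}[\rm(a)]
\item Every mean-continuous functor is unitarily isomorphic to $F_X$ for some Hilbert $A$-module $X$.
\item For $A=C(\N\cup\{\infty\})$ there is an ultracontinuous functor, with all $\sigma_\mu$ unitary, that is not isomorphic to any $F_X$.
\end{enumerate}
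\end{theorem}

In part (a) the role of Manes's theorem is played by the monadicity of compact convex sets, due to \'Swirszcz \cite{Swirszcz}; we include the separation argument that is needed. The twist in part (b) is a slowly varying form of the Kalton--Peck map \cite{KP}.

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}(a)]
As in Remark \ref{rem:reindex}, we have $\sigma_m\circ F(\Delta_H)=\Delta_{F(H)}$. Suppose that projections $p_i$ in the commutant of $A$ increase to the identity of $H$, and let $\mu$ be a cofinal ultrafilter on the index set. Then $(\int p_i\,d\mu)\circ\Delta_H=\Delta_H$. Applying $F$ and $\sigma_\mu$ shows that $F(p_i)$ increases to the identity. So $F$ is normal.

Let $Y$ be the space of bounded natural transformations $U\to F$. It is a right $A$-module. By Rieffel's description of normal $*$-functors \cite[\S5]{Rieffel}, $Y$ is a self-dual Hilbert $A^{**}$-module with $F(H)=Y\otimes_{A^{**}}H$. In particular $YH$ is total in $F(H)$. Restriction to the universal representation $H_u$ identifies $Y$ with a weak$^*$-closed space of operators $H_u\to F(H_u)$. Since $F$ preserves direct sums, the predual $Z$ of $Y$ consists of the functionals
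\[
z_{\xi,\eta}:y\mapsto\langle\eta,y\xi\rangle\qquad(\xi\in H,\ \eta\in F(H)),
\]
and $\|z\|$ is the infimum of $\|\xi\|\,\|\eta\|$ over all such presentations of $z$. If $p$ is the projection onto $\overline{A\xi}$, then $Y\xi$ is dense in the range of $F(p)$. So $z_{\xi,\eta}=0$ if and only if $F(p)\eta=0$.

\smallskip
\emph{Averaging in $Z$.} Let $z_i=z_{\xi_i,\eta_i}$, where the families $(\xi_i)$ and $(\eta_i)$ are bounded. Define $b_m(z_\bullet)\in Z$ by
\[
b_m(z_\bullet)(y)=\big\langle[\eta_i],\ \sigma_m(y[\xi_i])\big\rangle .
\]
By the naturality of $\sigma_m$, this expression is additive under direct sums of presentations. Suppose that every $z_i$ is zero, and let $p_i$ be the projection onto $\overline{A\xi_i}$. Then $\sigma_m(y[\xi_i])$ is fixed by the projection $\int F(p_i)\,dm$, which annihilates $[\eta_i]$. So the expression vanishes. It follows that $b_m$ is a well-defined linear contraction $\ell^\infty(I,Z)\to Z$.

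The identities \eqref{eq:axioms} give
\begin{equation}\label{eq:b}
b_{\delta_k}(z_\bullet)=z_k,\qquad
b_m\big(i\mapsto b_{n_i}(z_\bullet)\big)=b_n(z_\bullet)\quad\text{for }n=\int n_i\,dm .
\end{equation}
For $f\in\ell^\infty(I)$ and $z=z_{\xi,\eta}$, naturality with respect to the scalars $f(i)$ gives $\sigma_m(y[f(i)\xi])=[f(i)y\xi]$. Hence $b_m(i\mapsto f(i)z)=m(f)z$. On a finite index set $b_m$ is therefore the ordinary convex combination. By \eqref{eq:b}, $b_m(z_\bullet)$ is then an affine function of $m$ for every index set.

\smallskip
\emph{Separation.} Let $X$ be the set of $y\in Y$ such that $\sigma_m(y[\xi_i])=[y\xi_i]$ for all means and all bounded families. It is a norm-closed $A$-submodule of $Y$. We claim that $X$ separates the points of $Z$.

Take for $I$ the closed unit ball of $Z$, and let $b(m)\in I$ be the value of $b_m$ on the identity family. Suppose that $m_j\to m$ weak$^*$ along an ultrafilter $\mu$. Then $m=\int m_j\,d\mu$, and so $b(m)=b_\mu(j\mapsto b(m_j))$ by \eqref{eq:b}. The relation $b(m)=b(m')$ is therefore weak$^*$-closed.

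Extend $b$ to a real-linear map on $\ell^\infty(I,\R)^*$, and let $N$ be the space of elements of total mass zero in its kernel. The ball of radius $2$ in $N$ is $\{m-m'\mid b(m)=b(m')\}$, which is weak$^*$-compact. By the Krein--\v Smulian theorem, $N$ is weak$^*$-closed.

Let $z\in I$ be nonzero. Then $\delta_z-\delta_0\notin N$, so there is $f\in\ell^\infty(I,\R)$ that annihilates $N$ and satisfies $f(z)\ne f(0)=0$. Since $m-\delta_{b(m)}\in N$, we have $f(b(m))=m(f)$ for every mean $m$ on $I$. In particular $f$ is affine on the ball. So there is $y\in Y$ with $f(w)=\operatorname{Re}w(y)$ for all $w\in I$.

Any family $(z_j)$ in the ball pushes a mean $m$ on its index set forward to a mean on $I$. Thus \eqref{eq:b} and complex linearity give $b_m(z_\bullet)(y)=m(j\mapsto z_j(y))$. Explicitly,
\[
\big\langle[\eta_j],\sigma_m(y[\xi_j])\big\rangle=\big\langle[\eta_j],[y\xi_j]\big\rangle
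\]
for all bounded families. So $y\in X$. As $z(y)\neq0$, the claim is proved.

\smallskip
\emph{The inner product.} For $x,x'\in X$, the natural transformation $x^*x':U\to U$ is an element $a$ of $A^{**}$. Let states $\phi_i$ converge to $\phi$ along an ultrafilter $\mu$, and let $\xi_i$ be their GNS vectors. Then $[\xi_i]$ induces the state $\phi$ on $A$. Since $\sigma_\mu$ is isometric,
\[
\phi(a)=\big\langle x[\xi_i],x'[\xi_i]\big\rangle=\lim_\mu\langle x\xi_i,x'\xi_i\rangle=\lim_\mu\phi_i(a).
\]
So $a$ is weak$^*$-continuous on the state space, which means that $a\in A$. Thus $X$ is a Hilbert $A$-module.

The map $x\otimes\xi\mapsto x\xi$ is a natural isometry $F_X(H)\to F(H)$, and it commutes with $\sigma$ by the definition of $X$. Suppose that $\eta$ is orthogonal to its range. Then each $z_{\xi,\eta}$ vanishes on $X$, and so is zero. Since $YH$ is total, $\eta=0$. The isometry is therefore unitary.
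\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}(b)]
Let $e_k\in A$ be the characteristic function of $k\in\N$. Each representation decomposes as $H=H_\infty\oplus\bigoplus_ke_kH$. Partition $\N$ into consecutive intervals $B_2,B_3,\dots$ with $|B_n|=n^2$, and put $t_k=\pi/\log n$ for $k\in B_n$. For a vector $v$ let $g_t(v)=\|v\|^{\sqrt{-1}\,t}v$, with $g_t(0)=0$. Define a nonlinear map
\[
\Omega_H:H\to H,\qquad\Omega_H(\xi)=\xi_\infty+\sum_kg_{t_k}(e_k\xi).
\]
It is a norm-preserving bijection, and it commutes with isometric intertwiners.

If $\|v\|\le r$ and $r>0$, the inequality $\log s\le s-1$ gives
\[
\big\|g_t(v)-r^{\sqrt{-1}\,t}v\big\|\le|t|\,(r-\|v\|).
\]
It follows that $g_t$ is $(1+|t|)$-Lipschitz, and that for each contraction $C$
\begin{equation}\label{eq:KP}
\begin{aligned}
\|g_t(Cv)-Cg_t(v)\|&\le|t|\,\|v\|,\\
\|g_t(v+w)-g_t(v)-g_t(w)\|&\le3|t|\,(\|v\|+\|w\|).
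\end{aligned}
\end{equation}
In particular the maps $\Omega_H$ and their inverses are uniformly Lipschitz. So for $H=\int H_i\,d\mu$ we may define norm-preserving bijections of $H$ by
\[
W=\int\Omega_{H_i}\,d\mu,\qquad\sigma_\mu=W\circ\Omega_H^{-1}.
\]
The first identity in \eqref{eq:axioms} is clear. In the second, the intermediate copies of $\Omega$ cancel, and the identity follows because $\Omega$ commutes with $\Delta$.

We check that $\sigma_\mu$ is linear and natural. The map $W$ is continuous, commutes with the projections $e_k$ and $1-\sum_{k\le N}e_k$, and agrees with $\Omega_H$ on each $e_kH$. Hence $\sigma_\mu$ is the direct sum of the identity on $\bigoplus_ke_kH$ and the restriction of $W$ to $H_\infty$.

For each $N$, a vector of $H_\infty$ can be represented by a family annihilated by all $e_k$ with $k\le N$. Since $t_k\to0$, the estimates \eqref{eq:KP} show that $W$ is additive on $H_\infty$. They also show that it commutes there with ultraproducts of contractive intertwiners, including scalars. Thus $\sigma_\mu$ is unitary and natural, and $(U,\sigma)$ is an ultracontinuous functor.

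Suppose that $(U,\sigma)\cong F_X$. Each $x\in X$ then gives a natural linear map $u:U\to U$ satisfying $\sigma_\mu(u[\xi_i])=[u\xi_i]$. By naturality, $u$ acts by a scalar $u_k$ on each $e_kH$ and by a scalar $u_\infty$ on $H_\infty$. The functor is nonzero on the character at $\infty$, so we may choose $x$ with $u_\infty\ne0$.

Consider $\ell^2(\N)$, with its standard basis $(v_n)$, and a free ultrafilter $\mu$ on $\N$. The vector $[v_n]$ lies in the summand at infinity of the ultrapower, and is fixed by $\sigma_\mu$. So $\lim_\mu u_n=u_\infty$. As $\mu$ is arbitrary, $u_n\to u_\infty$.

Now let $\zeta_n=n^{-1}\sum_{k\in B_n}v_k$. These are unit vectors, and $\Omega(\zeta_n)=-\zeta_n$ by the choice of $t_k$. The vector $[\zeta_n]$ also lies in the summand at infinity, and so
\[
-u_\infty[\zeta_n]=\sigma_\mu(u[\zeta_n])=[u\zeta_n]=u_\infty[\zeta_n].
\]
This forces $u_\infty=0$, a contradiction.
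\end{proof}

\begin{remark}
There is no conflict with Theorem \ref{thm:main}. The maps $\Omega_H$ identify the twisted functor with the forgetful one, compatibly with ultraproducts and isometric intertwiners. The twisted functor is therefore definable, but the identification is not linear.
\end{remark}

\end{document}
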